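# Contiguous minors of infinite matrices with two labels or with small labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grytczuk asked whether the lattice $\mathbf Z^2$ can be labelled with $1,2,3$, or even with two numbers, so that every contiguous square submatrix is nonsingular. Two numbers are known to fail at small orders. We prove that they fail only there: any two distinct integers can be arranged so that all contiguous minors of sufficiently large order are nonzero. This remains true when the labels outside a set of arbitrarily small density are prescribed. We also give an explicit labelling by integers from $1$ to $15$ with no vanishing contiguous minor at all; the positive labellings written down so far use labels of size $326$ or more. Both proofs evaluate the minors modulo suitable primes. The question for the labels $1,2,3$ and all orders is not settled here.

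## 1. Introduction

A *labelling* is a map $A:\mathbf Z^2\to\mathbf Z$, which we view as an infinite matrix. A *square of order $n$* is a product of two intervals of $n$ integers. The corresponding *contiguous minor* is
$$
D_n^{(i,j)}(A):=\begin{vmatrix}A(i,j)&\cdots&A(i,j+n-1)\\ \vdots&\ddots&\vdots\\ A(i+n-1,j)&\cdots&A(i+n-1,j+n-1)\end{vmatrix}.\tag{1.1}
$$
When $A(i,j)$ depends only on $i+j$, these are shifted Hankel determinants.

In 2022 Grytczuk [Gr22] asked for a labelling by $1,2,3$ whose contiguous minors are all nonzero. In 2023 he suggested that two numbers might be enough (see [SS26, §7]). C. Shallit and J. Shallit proved the following.

**Theorem 1.1** [SS26]. *Every labelling by two numbers has a vanishing contiguous minor of order at most $7$. There is a labelling by $1,1324,3088,4411$ with no vanishing contiguous minor, and another one by eight integers between $431$ and $451$.*

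They also announce, without proofs, an example with seven labels, the largest being $326$, and a non-constructive solution with three numbers.

Theorem 1.1 does not say whether two labels force vanishing minors of arbitrarily large order. For a random labelling by $\pm1$, a given minor of order $n$ vanishes with probability exponentially small in $n$ [KKS]. However, this probability is at least $2^{-n}$, while the square meets more than $n^2$ squares of each smaller order. The Lovász local lemma therefore cannot be applied to all orders at once.

Instead we fix the labels in infinitely many rounds, leaving a thinner set of cells undecided after each round. A calculation modulo a large prime shows that this thin set still controls the large squares, whatever has been fixed elsewhere. The calculation is carried out in Section 3, and the rounds are described in Section 4. They give our main result.

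**Theorem 1.2.** *Let $a\ne b$ be integers and let $\varepsilon>0$. There are an integer $n_0$ and a doubly periodic set $\Omega\subset\mathbf Z^2$ of density less than $\varepsilon$ with the following property. Every map $\mathbf Z^2\setminus\Omega\to\mathbf Z$ extends to a labelling $A$ that takes only the values $a,b$ on $\Omega$ and satisfies*
$$
D_n^{(i,j)}(A)\ne0\qquad\text{for all }n\ge n_0\text{ and all }(i,j)\in\mathbf Z^2 .
$$

**Corollary 1.3.** *There is a labelling by $1,2$ whose contiguous minors of all sufficiently large orders are nonzero. There is a labelling by $1,2,3$ for which the minors of orders $1$ and $2$ are nonzero as well.*

Thus Grytczuk's two-label suggestion is correct up to finitely many orders, and by Theorem 1.1 some orders must be excluded.

We are not able to remove the exceptional orders for the labels $1,2,3$. The best we can prove for all orders is an explicit construction with labels at most $15$. Write a nonzero integer as $n=2^ku$ with $u$ odd. The *paperfolding sequence* is defined by $\lambda_n=1$ if $u\equiv1\pmod 4$ and $\lambda_n=-1$ otherwise, together with $\lambda_0=1$. Put
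$$
w_n=\frac{\lambda_n+\lambda_{n+1}}2\in\{-1,0,1\},\qquad d_{2n}=3w_n,\qquad d_{2n+1}=7w_n.\tag{1.2}
$$

**Theorem 1.4.** *Let $\kappa(i,j)=10$ if $i$ and $j$ are both odd, and $\kappa(i,j)=8$ otherwise. The labelling*
$$
A(i,j)=\kappa(i,j)+(-1)^i d_{i+j}\tag{1.3}
$$
*takes its values in $\{1,\dots,15\}$, and none of its contiguous minors vanishes.*

Its values for $0\le i,j\le5$ are
$$
\begin{matrix}
11&15&11&15&8&8\\
1&7&1&10&8&10\\
11&15&8&8&8&8\\
1&10&8&10&8&7\\
8&8&8&8&11&15\\
8&10&8&7&1&10
\end{matrix}
$$
Theorem 1.4 is proved in Section 2, independently of the rest of the paper.

## 2. Minors modulo $p^2$ and the checkerboard technique

In this section $p$ is a prime with $p\equiv3\pmod4$. The use of the primes $3$ and $7$, and the passage from $p$ to $p^2$ through a perfect square, come from [SS26, §3]. There the labels are made positive by adding the modulus $441$. Here the added constants depend on the parities of $i$ and $j$ and are absorbed into the calculation, which allows them to be small.

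We need the following result of Lai and Sprang [LS26, Proposition 2.3]. It also follows from the work of Adiceam and Badziahin [AB26]; see [SS26, Lemma 3].

**Lemma 2.1** [LS26]. *Let $Q=\sum_r q_rX^r\in\mathbf F_p[X]$ be a nonzero multiple of $X^2-1$. Then $\sum_r q_r\lambda_{n+r}$ cannot vanish in $\mathbf F_p$ for $\deg Q$ consecutive integers $n\ge1$.*

For each $n$ we have $\lambda_{n+2^L}=\lambda_n$ once $L$ is large, so the restriction $n\ge1$ can be dropped. Taking $Q=(1+X)\sum_r v_rX^r$ gives the next lemma.

**Lemma 2.2.** *Let $(v_0,\dots,v_{m-1})\in\mathbf F_p^m$ be a nonzero vector with sum $0$. Then $\sum_r v_rw_{n+r}$ cannot vanish for $m$ consecutive integers $n$.*

We write $\mathbf 1$ for a column of ones and $J$ for a matrix of ones, their sizes being clear from the context.

**Proposition 2.3.** *Let $\alpha,\beta,\gamma,\delta,c,e,k$ be integers such that $p\nmid\alpha ce$ and $(\beta+\gamma)^2-4\alpha\delta$ is not a square modulo $p$. Let $h\in\{k-1,k\}$, and let $G$ be an integer matrix such that, for $r,s\ge0$,*
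$$
\begin{aligned}
G_{2r,2s}&=\alpha+pe\,w_{h+r+s}, & G_{2r,2s+1}&=\beta+c\,w_{k+r+s},\\
G_{2r+1,2s}&=\gamma-c\,w_{k+r+s}, & G_{2r+1,2s+1}&\equiv\delta\pmod p .
\end{aligned}
$$
*Then no leading principal minor of $G$ of even order is divisible by $p$, and none of odd order is divisible by $p^2$.*

*Proof.* In each leading submatrix we list the even indices before the odd ones.

*Order $2m$.* Modulo $p$ the submatrix is $C\otimes J+N\otimes W$, where
$$
C=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad N=\begin{pmatrix}0&c\\-c&0\end{pmatrix},\qquad W=(w_{k+r+s})_{0\le r,s<m}.
$$
Its determinant is $c^{2m}f(z_1)f(z_2)$, where $f(z)=\det(W+zJ)$ and $z_1,z_2$ are the eigenvalues of $N^{-1}C$. The polynomial $\det(C-zN)$ has discriminant $c^2((\beta+\gamma)^2-4\alpha\delta)$, so $z_1,z_2\notin\mathbf F_p$. Since $J$ has rank one, $f\in\mathbf F_p[z]$ has degree at most one. It is therefore enough to show that $f\ne0$.

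Suppose that $f(0)=f(1)=0$. Take nonzero vectors $v,x$ with $Wv=0$ and $(W+J)x=0$. Lemma 2.2 gives $\mathbf 1^Tv\neq0$. As $W$ is symmetric,
$$
0=v^T(W+J)x=(\mathbf 1^Tv)(\mathbf 1^Tx).
$$
Hence $\mathbf 1^Tx=0$ and $Wx=0$, contrary to Lemma 2.2.

*Order $2m+1$.* The case $m=0$ is clear, so let $m\ge1$. Put $V=(w_{k+r+s})_{0\le r\le m,\ 0\le s<m}$. Over the integers the submatrix equals $G_0+pE$, where
$$
G_0=\begin{pmatrix}\alpha J&\beta J+cV\\ \gamma J-cV^T&\delta J\end{pmatrix}
$$
and $E$ is block diagonal with first block $e\,(w_{h+r+s})_{0\le r,s\le m}$. With the square matrix $K=(\mathbf 1\mid V)$ we have
$$
G_0=\begin{pmatrix}K&0\\0&I_m\end{pmatrix}
\begin{pmatrix}\alpha&0&\beta\mathbf 1^T\\0&0&cI_m\\ \gamma\mathbf 1&-cI_m&\delta J\end{pmatrix}
\begin{pmatrix}K^T&0\\0&I_m\end{pmatrix}.\tag{2.1}
$$
Thus $\det G_0=\alpha c^{2m}(\det K)^2$, and we are done if $p\nmid\det K$.

Suppose that $p\mid\det K$, so that $p^2\mid\det G_0$. Take a nonzero $v=(v_0,\dots,v_m)^T$ over $\mathbf F_p$ with $K^Tv=0$, and set $\sigma_n=\sum_rv_rw_{n+r}$. Then
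$$
v_0+\dots+v_m=0,\qquad \sigma_k=\dots=\sigma_{k+m-1}=0 .
$$
Lemma 2.2 gives $\sigma_{k-1}\sigma_{k+m}\ne0$. It also gives $v_0v_m\ne0$, since otherwise $v$ could be shortened to a vector of length $m$.

By the case of order $2m$, the matrix $G_0$ has rank $2m$ modulo $p$. By (2.1), its left and right kernels are both spanned by $x=(v,0)$. Hence $\operatorname{adj}G_0\equiv\mu\,xx^T\pmod p$ with $\mu\not\equiv0$, and
$$
\det(G_0+pE)\equiv p\operatorname{tr}(E\operatorname{adj}G_0)\equiv p\,\mu e\sum_{s=0}^m v_s\sigma_{h+s}\pmod{p^2}.
$$
The last sum equals $v_m\sigma_{k+m}$ if $h=k$, and $v_0\sigma_{k-1}$ if $h=k-1$. In both cases it is nonzero. ∎

*Proof of Theorem 1.4.* The labels lie in $\{1,8,15\}\cup\{5,8,11\}\cup\{7,10,13\}$. Fix $(i,j)$ and apply Proposition 2.3 to $G_{r,s}=A(i+r,j+s)$, with $e=(-1)^i$.

If $i+j=2k$, take $p=3$, $c=7e$ and $h=k$. Then $\{\alpha,\delta\}=\{8,10\}$ and $\beta=\gamma=8$. The number $(\beta+\gamma)^2-4\alpha\delta=-64$ is not a square modulo $3$.

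If $i+j=2k-1$, take $p=7$, $c=3e$ and $h=k-1$. Then $\alpha=\delta=8$ and $\{\beta,\gamma\}=\{8,10\}$. The number $(\beta+\gamma)^2-4\alpha\delta=68$ is not a square modulo $7$.

In both cases $p^2\nmid D_n^{(i,j)}(A)$ for every $n$. ∎

For instance, the first values of $D_n^{(0,0)}(A)$ are $11,\ 62,\ -186$, and the third is divisible by $3$ exactly once.

*Remark.* One may also take $\kappa(i,j)=19$ for $i+j$ even and $\kappa(i,j)=15$ for $i+j$ odd. The two numbers to be tested become $-544\equiv2\pmod3$ and $544\equiv5\pmod7$. This gives a solution with the five labels $8,15,16,19,22$.

## 3. Random perturbations modulo $p$

We need a bound for the singularity probability that is uniform in an arbitrary additive perturbation. The proof uses the Fourier method of Halász [Ha77] and counts structured vectors in the manner of [FJLS, CMMM].

**Lemma 3.1.** *Let $m$ be sufficiently large and let $p$ be a prime with $m\le p\le\exp(m^{1/4})$. Let $X$ be an $m\times m$ matrix with independent entries, uniform in $\{0,1\}$. For every $m\times m$ matrix $F$ over $\mathbf F_p$,*
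$$
\Pr\bigl(\det(F+X)=0\text{ in }\mathbf F_p\bigr)\le 3m/p .
$$

*Proof.* For a nonzero $v\in\mathbf F_p^m$ put $\rho(v)=\max_y\Pr(v\cdot x=y)$, where $x$ is uniform in $\{0,1\}^m$. Clearly $\rho(v)\le1/2$. Call $v$ *structured* if $\rho(v)>2/p$. For $y\in\mathbf F_p$ let $\|y\|$ be the distance from $y/p$ to the nearest integer. Put
$$
\eta=\frac1{320},\qquad s=\lfloor\eta^{-1}\log p\rfloor+1,\qquad t=\lfloor s\eta^{-2}\log p\rfloor .
$$
We claim that for each structured $v$ there are $\xi_1,\dots,\xi_s\in\mathbf F_p$ such that the set
$$
B=\{y\in\mathbf F_p:\ \|\xi_hy\|\le\eta\ \text{ for }1\le h\le s\}
$$
contains all but at most $t$ coordinates of $v$ and satisfies
$$
|B|\,\rho(v)\le1/2.\tag{3.1}
$$

Let $T=\{\xi\in\mathbf F_p:\sum_i\|\xi v_i\|^2\le\log p\}$. This set is symmetric and contains $0$. By Fourier inversion,
$$
\rho(v)\le\frac1p\sum_\xi\prod_i\Bigl|\cos\frac{\pi\xi v_i}p\Bigr|\le\frac1p\sum_\xi\exp\Bigl(-\sum_i\|\xi v_i\|^2\Bigr)\le\frac{|T|+1}p .
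$$
Hence $|T|\ge2$ and $\rho(v)\le2|T|/p$.

Call $y$ *quiet* if $\|\xi y\|>\eta$ for fewer than $\eta|T|$ elements $\xi\in T$. Choose $\xi_1,\dots,\xi_s$ independently and uniformly in $T$. An element that is not quiet belongs to $B$ with probability at most $(1-\eta)^s<1/p$. So we can fix a choice for which all elements of $B$ are quiet. By the definition of $T$, each $\xi_h$ excludes at most $\eta^{-2}\log p$ coordinates of $v$. Thus at most $t$ coordinates lie outside $B$.

Inequality (3.1) is clear if $B=\{0\}$. Otherwise let $B'=B+\dots+B$, with $32$ summands, and put
$$
\varphi(y)=\frac1{|T|}\sum_{\xi\in T}\cos\frac{2\pi\xi y}p,\qquad\text{so that}\qquad\sum_y\varphi(y)=\sum_y\varphi(y)^2=\frac p{|T|}.
$$
If $y\in B'$, then $\|\xi y\|\le1/10$ for at least nine tenths of the $\xi\in T$. Therefore
$$
\varphi(y)\ge0.9\cos(\pi/5)-0.1>1/2 .
$$
Since $|T|\ge2$, the first sum shows that $B'\ne\mathbf F_p$. The second shows that $|B'|\le4p/|T|$. The Cauchy–Davenport theorem now gives
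$$
16|B|\le32(|B|-1)+1\le|B'|\le4p/|T|,
$$
and (3.1) follows. This proves the claim.

A given $v$ is orthogonal to $m-1$ specified rows of $F+X$ with probability at most $\rho(v)^{m-1}$. There are $p^s$ tuples $(\xi_h)$. For each of them, at most $(mp)^t|B|^m$ vectors have at most $t$ coordinates outside $B$. By (3.1), the probability that some structured vector is orthogonal to the specified rows is at most
$$
p^s(mp)^t\,p\,2^{1-m}=2^{-m}\exp\bigl(O(\log^3p)\bigr)\le1/p
$$
for large $m$.

If $F+X$ is singular, one of its rows lies in the span of the others. Fix a row, condition on the other rows, and choose a nonzero vector $v$ orthogonal to them. If $v$ is not structured, the fixed row is orthogonal to $v$ with probability at most $2/p$. Summing over the $m$ rows gives the bound $m(1/p+2/p)$. ∎

Next we pass to matrices in which only a thin set of entries is random. For coprime integers $M$ and $N\ge5$ put
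$$
\Omega(N,M)=\{(i,j)\in\mathbf Z^2:\ j-Mi\equiv0\text{ or }1\pmod N\}.
$$
This set is doubly periodic and has density $2/N$.

**Proposition 3.2.** *Let $a\ne b$ be integers. There is an integer $n_1=n_1(a,b)$ with the following property. Give arbitrary integer labels to the cells outside $\Omega(N,M)$, and independent uniform labels from $\{a,b\}$ to the cells inside it. Then every contiguous minor of order $n\ge\max(n_1,N^3)$ vanishes with probability at most $n^{-100}$.*

*Proof.* Fix a square of order $n$. Say that row $i$ has class $Mi\bmod N$ and that column $j$ has class $j\bmod N$. Let $R_r$ and $C_r$ be the numbers of rows and of columns of class $r$ in the square. Each of them is $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$. Define
$$
x_0=\lfloor n/(2N)\rfloor,\qquad x_r=x_{r-1}+C_r-R_{r-1}\quad(1\le r\le N).
$$
Then $x_N=x_0$ and $|x_r-x_0|\le N$.

Group $x_r$ rows of class $r$ with $x_r$ columns of class $r$. Group the remaining $R_r-x_r$ rows of class $r$ with the remaining $C_{r+1}-x_{r+1}=R_r-x_r$ columns of class $r+1$. After permuting rows and columns, we obtain a matrix with $2N$ square diagonal blocks, all of whose cells lie in $\Omega(N,M)$. The orders $m_1,\dots,m_{2N}$ of these blocks have sum $n$. Since $N\le n^{1/3}$, they satisfy
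$$
m_h\ge\frac n{2N}-N-1\ge\sqrt n
$$
for large $n$.

Choose a prime $p$ between $n^{102}$ and $2n^{102}$. For large $n$ it does not divide $b-a$, and Lemma 3.1 applies to every $m_h$.

Condition on all labels outside the diagonal blocks, and reveal the blocks one at a time. Suppose that the leading principal submatrix ending with block $h-1$ is invertible modulo $p$. The one ending with block $h$ is then singular if and only if the corresponding Schur complement is singular. This complement has the form $(b-a)(F+X)$, where $F$ is already determined and $X$ is the random $0$–$1$ matrix recording the labels of block $h$. By Lemma 3.1 it is singular with probability at most $3m_h/p$.

Hence the whole minor is divisible by $p$ with probability at most $3n/p\le n^{-100}$. ∎

## 4. Nested lattices and the freezing method

Let $N_1$ be a power of $5$ with $N_1\ge25$ and $2/N_1<\varepsilon$, and put $N_{k+1}=N_k^2$. By Hensel's lemma there are integers $M_k$ with
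$$
M_k^2\equiv-1\pmod{N_k},\qquad M_{k+1}\equiv M_k\pmod{N_k}.
$$
The sets $\Omega_k=\Omega(N_k,M_k)$ are nested: $\Omega_1\supset\Omega_2\supset\cdots$.

**Lemma 4.1.** *If $2n^2\le N_k$, a square of order $n$ contains at most two cells of $\Omega_k$.*

*Proof.* Among three such cells, two have the same value of $j-M_ki$ modulo $N_k$. Their difference $(x,y)$ satisfies $y\equiv M_kx$, so $N_k$ divides $x^2+y^2$. But $0<x^2+y^2<2n^2$. ∎

Suppose that the labels outside $\Omega_k$ have been fixed. For a square $S$, let $\pi_k(S)$ be the probability that its minor vanishes when the cells of $\Omega_k$ receive independent uniform labels from $\{a,b\}$.

We combine the method of conditional probabilities with the local lemma [EL75]. We use the latter in the following form. Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $d$ of the others, where $d\ge1$ and $4qd\le1$. Then with positive probability none of them occurs.

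**Lemma 4.2.** *Whatever the labels outside $\Omega_k$, the cells of $\Omega_k\setminus\Omega_{k+1}$ can be labelled by $a$ and $b$ so that*
$$
\pi_{k+1}(S)\le16N_{k+1}^9\,\pi_k(S)\tag{4.1}
$$
*for every square $S$ of order at most $N_{k+1}^3$.*

*Proof.* Put $L=N_{k+1}^3$, and label these cells independently and uniformly. The random variable $\pi_{k+1}(S)$ is nonnegative and has mean $\pi_k(S)$. By Markov's inequality, (4.1) fails with probability at most $1/(16L^3)$. This also holds when $\pi_k(S)=0$, since (4.1) then never fails.

The failure of (4.1) depends only on the labels in $S$. Moreover, $S$ meets fewer than $4L^3$ squares of order at most $L$. By the local lemma, any finite set of the conditions (4.1) can be satisfied. Each condition involves finitely many labels, so by compactness all of them can be satisfied together. ∎

*Proof of Theorem 1.2.* Take $\Omega=\Omega_1$ and $n_0=\max(n_1,N_1^3)$. Starting from the prescribed labels, apply Lemma 4.2 for $k=1,2,\dots$ in turn. Give the label $a$ to the cells of $\bigcap_k\Omega_k$. This defines $A$.

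Let $S$ be a square of order $n\ge n_0$, and define $k$ by
$$
N_k^3\le n<N_{k+1}^3 .
$$
Proposition 3.2 holds for arbitrary labels outside $\Omega_k$, so $\pi_k(S)\le n^{-100}$. Inequality (4.1) applies to $S$ in round $k$ and in all later rounds. Since $N_{k+1}=N_k^2\le n^{2/3}$, four applications give
$$
\begin{aligned}
\pi_{k+4}(S)&\le16^4\,(N_{k+1}N_{k+2}N_{k+3}N_{k+4})^9\,n^{-100}\\
&=16^4\,N_{k+1}^{135}\,n^{-100}\le16^4\,n^{-10}<\tfrac14 .
\end{aligned}
$$

On the other hand, $N_{k+4}=N_{k+1}^8>n^{8/3}\ge2n^2$. By Lemma 4.1, at most two cells of $S$ lie in $\Omega_{k+4}$. So $\pi_{k+4}(S)$ is an integer multiple of $1/4$, and it must be $0$. The minor on $S$ is therefore nonzero for every choice of the labels still undecided, and in particular for $A$. ∎

*Proof of Corollary 1.3.* Take $a=1$ and $b=2$. For the first assertion, prescribe the label $1$ outside $\Omega$.

For the second, prescribe $3$ outside $\Omega$ where $i+j$ is even, and $1$ where $i+j$ is odd. Since $M_1\equiv\pm7\pmod{25}$, two diagonally adjacent cells cannot both lie in $\Omega$. Hence, in a square of order $2$, one of the two diagonal products is divisible by $3$. The other is $1$, $2$ or $4$, so the minor is nonzero. ∎

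## References

[AB26] F. Adiceam, D. Badziahin, On the $P(t)$-adic Littlewood conjecture in characteristics $\ell\equiv3\pmod 4$, *Adv. Math.* **503** (2026), 111213.

[CMMM] M. Campos, L. Mattos, R. Morris, N. Morrison, On the singularity of random symmetric matrices, *Duke Math. J.* **170** (2021), 881–907.

[EL75] P. Erdős, L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, vol. II, North-Holland, 1975, 609–627.

[FJLS] A. Ferber, V. Jain, K. Luh, W. Samotij, On the counting problem in inverse Littlewood–Offord theory, *J. London Math. Soc.* **103** (2021), 1333–1362.

[Gr22] J. Grytczuk, The 1-2-3 conjecture and related problems, *9th Cracow Conference on Graph Theory*, Rytro, 2022.

[Ha77] G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* **8** (1977), 197–211.

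[KKS] J. Kahn, J. Komlós, E. Szemerédi, On the probability that a random $\pm1$-matrix is singular, *J. Amer. Math. Soc.* **8** (1995), 223–240.

[LS26] L. Lai, J. Sprang, On the $P(t)$-adic Littlewood conjecture in odd characteristics, arXiv:2606.00633, 2026.

[SS26] C. Shallit, J. Shallit, A sequence over an integer alphabet of size 8 with all nonzero shifted Hankel determinants, arXiv:2612.10148, 2026.
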